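\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Map}{\operatorname{Map}}

\begin{document}

\title{Equalizing any number of orthogonal shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m\geq2$ and $k\geq1$ be arbitrary integers. We prove that, for all sufficiently large $n$, every continuous map $f\colon G_n(\R^{mn})\to\R^k$ satisfies $f(V_1)=\cdots=f(V_m)$ for some orthogonal decomposition $\R^{mn}=V_1\oplus\cdots\oplus V_m$. Thus a convex body in $\R^{mn}$ has $m$ mutually orthogonal shadows which agree in $k$ prescribed continuous parameters. The number $m$ need not be a prime power, although the corresponding statement for equivariant maps is then false. The proof uses deformations of the Fourier basis to replace the symmetric group by a wreath product of cyclic $p$-groups, and then applies the Sullivan conjecture. For $m$ of Hadamard type, such as $6$, $10$ or $12$, we equalize a number of parameters proportional to $n$ in infinitely many dimensions, which is the best possible order.
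\end{abstract}

\section{Introduction}

Theorems of Borsuk--Ulam type are the standard way to divide a geometric object into parts that several continuous functions cannot tell apart. When there is more than one function and the functions are not additive, such theorems typically require the number of parts to be a prime power. We show that for orthogonal decompositions of a Euclidean space of high dimension this requirement can be dropped.

\medskip
The subject begins in 1942 with Kakutani \cite{Kakutani}, who showed that a continuous function on the $2$-sphere is constant on some orthonormal basis. Yamabe and Yujob\^o \cite{YY} extended this to all dimensions in 1950. Karasev \cite{Karasev} considered several functions and two summands of large dimension. Barali\'c, Blagojevi\'c, Karasev and Vu\v{c}i\'c \cite{BBKV} computed the Fadell--Husseini index \cite{FH} of $G_n(\R^{2n})$ for the involution $V\mapsto V^\perp$. They deduced that $2^{a+1}-1$ functions can be equalized on $V$ and $V^\perp$ when $2^a$ divides $n$. Basu and Kundu \cite{BK} carried out the analogous computation for a prime number of summands.

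The related problem for convex partitions shows the same arithmetic restriction. Karasev, Hubard and Aronov \cite{KHA} and Blagojevi\'c and Ziegler \cite{BZ} equalize several functions on a prime power number of parts. Akopyan, Avvakumov and Karasev \cite{AAK} allow any number of parts, but only one non-additive function.

\medskip
Write $G_n(\R^{N})$ for the Grassmann manifold of $n$-dimensional linear subspaces of $\R^N$. By an \emph{orthogonal decomposition} of $\R^{mn}$ we mean $m$ pairwise orthogonal subspaces $V_1,\ldots,V_m\in G_n(\R^{mn})$. Let $\kappa(m,n)$ be the largest $k$ such that every continuous map $f\colon G_n(\R^{mn})\to\R^k$ satisfies
\[
f(V_1)=\cdots=f(V_m)
\]
for some orthogonal decomposition. The result of \cite{BBKV} reads $\kappa(2,n)\geq2^{a+1}-1$.

The usual way to bound $\kappa(m,n)$ from below is to rule out $\Sym_m$-equivariant maps from the flag manifold of orthogonal decompositions to the complement of the diagonal in $(\R^k)^m$. If $m$ is not a prime power and $k\geq2$, this cannot be done by any index theory. Indeed, Avvakumov, Karasev and Skopenkov \cite{AKS} proved that such a map then exists on every finite free $\Sym_m$-complex. Nevertheless, the following holds.

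\begin{theorem}\label{th:main}
For all integers $m\geq2$ and $k\geq1$ there is an integer $N(m,k)$ such that $\kappa(m,n)\geq k$ for every $n\geq N(m,k)$.
\end{theorem}

Our proof gives no explicit value of $N(m,k)$. For many $m$ there is also a quantitative result. A \emph{Butson matrix} of order $m$ for the prime $p$ is an $m\times m$ matrix of $p$-th roots of unity with pairwise orthogonal columns. For $p=2$ these are the Hadamard matrices, which exist for $m=12,20,24,28$ and infinitely many further orders. Butson \cite{Butson} constructed such matrices for all $m=2^ip^j$ with $0\leq i\leq j$, in particular for $m=2p$.

\begin{theorem}\label{th:linear}
Suppose that there is a Butson matrix of order $m\geq2$ for the prime $p$. If $n$ is even and divisible by $p^a$, where $a\geq m-1$, then
\[
p^{a-m+1}\leq\kappa(m,n)<mn .
\]
\end{theorem}

For example, $\kappa(6,n)$ has order of magnitude $n$ along $n=2\cdot3^a$, and so does $\kappa(12,n)$ along $n=2^a$.

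\medskip
The application to convex bodies is immediate. Let $p_V$ denote the orthogonal projection onto $V$.

\begin{corollary}\label{cor:shadows}
Let $m\geq2$, $k\geq1$ and $n\geq N(m,k)$. Let $F_1,\ldots,F_k$ be real functions of $n$-dimensional convex bodies in $\R^{mn}$, continuous in the Hausdorff metric. Every convex body $C\subseteq\R^{mn}$ with non-empty interior admits an orthogonal decomposition $V_1,\ldots,V_m$ such that
\[
F_i(p_{V_1}(C))=\cdots=F_i(p_{V_m}(C))\qquad\text{for all }1\leq i\leq k .
\]
If the origin is an interior point of $C$, the same statement holds for the sections $C\cap V_j$.
\end{corollary}

\begin{proof}
The bodies $p_V(C)$ and $C\cap V$ depend continuously on $V$. Apply Theorem \ref{th:main} to the map $V\mapsto(F_i(p_V(C)))_{i}$, respectively $V\mapsto(F_i(C\cap V))_{i}$.
\end{proof}

For instance, in $\R^{15n}$ with $n$ large, every convex body has fifteen mutually orthogonal $n$-dimensional shadows of equal volume, surface area, mean width and circumradius.

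\medskip
The strategy is to make $f$ constant on a much larger finite family of subspaces. This family contains an orthogonal decomposition, and a $p$-group permutes its members transitively, where $p$ divides $m$. Placing a configuration inside an orbit of a $p$-group is an idea used for Knaster type problems by Dol'nikov and Karasev \cite{DK} and by Bukh and Karasev \cite{BukhK}, on the basis of the Borsuk--Ulam theorem for $p$-groups \cite{Bartsch}. For partitions of sets it gives nothing new: if $m$ translates of a set under a finite $p$-group tile the space, then counting points in one orbit shows that $m$ is a power of $p$. The main step of the paper, carried out in Section \ref{sec:frames}, shows that there is no such obstruction for subspaces. Section \ref{sec:BU} supplies the Borsuk--Ulam theorem that we need.

\section{First estimates}\label{sec:first}

We begin with the upper bound, which is a variant of the one in \cite{Karasev,BBKV}.

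\begin{proposition}\label{prop:upper}
For all $m\geq2$ and $n\geq1$ we have $\kappa(m,n)<mn$.
\end{proposition}

\begin{proof}
Fix a non-zero vector $w\in\R^{mn}$ and let $f(V):=p_V(w)$. On an orthogonal decomposition the values of $f$ are pairwise orthogonal and add up to $w$. Hence they are not all equal.
\end{proof}

Both lower bounds use the following test map. For a finite $\Gamma$-set $\Omega$ let $W_\Omega\subseteq\R^\Omega$ be the representation on the functions with sum zero. If $\Gamma$ is transitive on $\Omega$, then $W_\Omega^\Gamma=0$. The unit sphere of a representation $W$ is denoted by $S(W)$.

\begin{proposition}\label{prop:test}
Let $\Gamma$ be a finite group, $\Omega$ a finite $\Gamma$-set, $\omega_1,\ldots,\omega_m\in\Omega$, and $X$ a $\Gamma$-space. Let $V\colon X\times\Omega\to G_n(\R^{mn})$ be a continuous map such that
\begin{enumerate}[\rm (i)]
\item $V(gx,g\omega)=V(x,\omega)$ for all $g\in\Gamma$, and
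\item $V(x,\omega_1),\ldots,V(x,\omega_m)$ is an orthogonal decomposition for every $x\in X$.
\end{enumerate}
If there is no $\Gamma$-map $X\to S(W_\Omega^{\oplus k})$, then $\kappa(m,n)\geq k$.
\end{proposition}

\begin{proof}
Given $f$, the map $x\mapsto\big(f(V(x,\omega))\big)_{\omega\in\Omega}$ is equivariant by (i). Its projection to $W_\Omega^{\oplus k}$ must therefore vanish at some point $x$. At this point $f(V(x,\omega))$ does not depend on $\omega$, and (ii) completes the proof.
\end{proof}

Let $\mu_p\subseteq\C$ be the group of $p$-th roots of unity. Let $z$ denote the polynomial generator of $H^*(\B\mu_p;\F_p)$, of degree $1$ for $p=2$ and of degree $2$ otherwise. For even $n$ we identify $\R^n$ with $\C^{n/2}$ and define a free $\mu_p$-space $Z\subseteq\OO(n)$, with the action by scalar multiplication. For $p=2$ it is the set of reflections in subspaces of dimension $n/2$. For odd $p$ it is $\UU(n/2)$.

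\begin{proposition}\label{prop:height}
If $n$ is even and $p^a$ divides $n$, then $z^j\neq0$ in $H^*(Z/\mu_p;\F_p)$ for all $j<p^a$.
\end{proposition}

\begin{proof}
For $p=2$ the space $Z$ is $G_{n/2}(\R^n)$ with the involution $V\mapsto V^\perp$. By \cite[Thm.\,1.2]{BBKV} its Fadell--Husseini index is $\langle z^{2^c}\rangle$, where $2^c$ is the largest power of $2$ dividing $n$.

For odd $p$ consider the Serre spectral sequence of $\UU(n/2)\to Z/\mu_p\to\B\mu_p$. The exterior generators of the cohomology of the fiber transgress to the Chern classes $\binom{n/2}{j}z^j$. These vanish for $0<j<p^a$, so there are no non-zero differentials of length less than $2p^a$.
\end{proof}

\section{Orthogonal frames and a wreath product}\label{sec:frames}

Throughout this section $m\geq2$ is fixed and $p$ is its smallest prime divisor. We prove the following result.

\begin{theorem}\label{th:frames}
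There exist a finite $p$-group $\Gamma$, a transitive $\Gamma$-set $\Omega$ with elements $\omega_1,\ldots,\omega_m$, a homomorphism $\rho\colon\Gamma\to\SO(m)$, a simply connected finite $\Gamma$-complex $K$, and a continuous map $L\colon K\times\Omega\to G_1(\R^m)$ such that
\begin{enumerate}[\rm (i)]
\item $L(gb,g\omega)=\rho(g)L(b,\omega)$ for all $g\in\Gamma$, and
\item the lines $L(b,\omega_1),\ldots,L(b,\omega_m)$ are pairwise orthogonal for every $b\in K$.
\end{enumerate}
\end{theorem}

Write $m=rs$, where $r$ is a power of $p$ and $p$ does not divide $s$. Then $r\geq2$ and $s$ is odd. The Fourier basis of $\Z/r\times\Z/s$ is periodic with period $s$ in its second index, and we want a period which is a power of $p$. We will extend the second index to a long cycle and insert local corrections of the phases, which keep any $s$ consecutive layers orthogonal.

\subsection{Deformations of the Fourier basis}
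Consider the sets
\[
T:=\Big\{\frac{2j+1-r}{2r}:0\leq j<r\Big\},\qquad Y:=\Big\{\frac{2i+1-s}{2s}:0\leq i<s\Big\},\qquad I:=T\times Y .
\]
They are symmetric under negation. Modulo $1$, the set $T$ is a coset of the subgroup of order $r$ in $\R/\Z$, and $Y$ is the subgroup of order $s$. Arguments of functions on $T$ or $Y$ are always read modulo $1$. We identify $\R^m$ with the Euclidean space
\[
\HH:=\{h\colon I\to\C\ :\ h(-c)=\overline{h(c)}\},\qquad\langle h,h'\rangle:=\sum_{c\in I}h(c)\overline{h'(c)} .
\]
Let $A$ be the vector space of odd functions $I\to\R$. It contains the two coordinate functions, which we call $t$ and $y$. For $\phi\in A$ put $e(\phi):=\exp(2\pi\sqrt{-1}\,\phi)\in\HH$. Multiplication by $e(\phi)$ is an element of $\SO(\HH)$.

The next statement is a real form of a known deformation of complex Hadamard matrices, see Di\c{t}\u{a} \cite{Dita}.

\begin{proposition}\label{prop:dita}
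Let $t',y'\in A$ be such that $(t',y')$, taken modulo $1$, is a bijection $I\to T\times Y$. Let $\varphi_i\colon T\to\R$ and $\psi_j\colon Y\to\R$ be odd functions. Then each of the two families
\begin{align}
&e\big(iy'+jt'+\varphi_i(t')\big),&&0\leq i<s,\ 0\leq j<r,\label{eq:first}\\
&e\big(iy'+jt'+\psi_j(y')\big),&&0\leq i<s,\ 0\leq j<r,\label{eq:second}
\end{align}
is an orthogonal basis of $\HH$.
\end{proposition}

\begin{proof}
Compute the inner product of the vectors \eqref{eq:first} with indices $(i,j)\neq(i',j')$, using $(t',y')$ as coordinates on $I$. If $i\neq i'$, then the sum over $y'$ vanishes for each fixed $t'$. If $i=i'$, then the terms $\varphi_i$ cancel and the sum over $t'$ vanishes. For \eqref{eq:second} exchange the roles of the coordinates.
\end{proof}

\subsection{Patterns}
A \emph{pattern} $P$ on $\Z$ or on $\Z/q$ assigns to each position $v$ an element $\delta_v\in A$ and a function $\theta_v\colon\Z/r\to A$. Its \emph{support}, the set of positions at which $(\delta_v,\theta_v)\neq0$, is required to be finite. Patterns form a vector space. The \emph{drift} of $P$ is $\sum_v\delta_v\in A$.

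A pattern is \emph{admissible} if for every position $v$ the $m$ vectors
\begin{equation}\label{eq:admissible}
e\big(iy+\delta_{v+1}+\cdots+\delta_{v+i}+jt+\theta_v(j)\big),\qquad0\leq i<s,\ 0\leq j<r,
\end{equation}
are pairwise orthogonal. The function $e(rt)$ is the constant $1$ or $-1$. Hence the line spanned by \eqref{eq:admissible} depends only on $j$ modulo $r$.

The zero pattern is admissible, and the condition at $v$ involves only the positions $v,\ldots,v+s-1$. Consequently:
\begin{equation}\label{eq:add}
\text{a sum of admissible patterns whose supports are at mutual distance $\geq s$ is admissible.}
\end{equation}
The key fact is that an arbitrary drift can be produced continuously inside a bounded interval.

\begin{proposition}\label{prop:drift}
There is an integer $\ell>s$ with the following property. For every $\Delta\in A$ there is a continuous path $P^\sigma$, $0\leq\sigma\leq2$, of admissible patterns on $\Z$ supported in $[0,\ell-s]$, such that $P^0=0$ and the drift of $P^\sigma$ is $\max\{\sigma-1,0\}\,\Delta$.
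\end{proposition}

\begin{proof}
Take odd functions $\beta\colon T\to\frac1s\Z$, $\alpha\colon Y\to\frac1r\Z$ and $\gamma\colon T\to\R$, and put
\[
y':=y+\beta(t),\qquad t':=t+\alpha(y').
\]
Modulo $1$, both $(t,y')$ and $(t',y')$ are bijections $I\to T\times Y$. We call the elements $\gamma(t')\in A$ obtained in this way \emph{basic}. Real multiples of basic elements are basic.

\smallskip
First let $\Delta=\gamma(t')$ be basic. For $\sigma_1,\sigma_2,\sigma_3\in[0,1]$ consider the sum of the following three patterns, in which all entries not mentioned are zero:
\begin{itemize}
\item $\delta_v=\sigma_1\beta(t)$ for $-s\leq v\leq s$, and $\delta_{s+1}=-(2s+1)\sigma_1\beta(t)$;
\item $\theta_v(j)=\sigma_2\,j\,\alpha(y')$ for $-s<v<0$ and $0\leq j<r$;
\item $\delta_0=\sigma_3\gamma(t')$.
\end{itemize}
The sum is supported in $[-s,s+1]$ and has drift $\sigma_3\Delta$. Starting from the zero pattern, we raise $\sigma_1$ to $1$, then $\sigma_2$, and then $\sigma_3$. The first two stages take place during $0\leq\sigma\leq1$, and in the last one $\sigma_3=\sigma-1$.

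We check admissibility. The entry $\delta_0$ occurs in \eqref{eq:admissible} only when $-s<v<0$. For all other $v$, and for every $v$ during the first stage, we have $\theta_v=0$ and all the $\delta$'s in \eqref{eq:admissible} are functions of $t$. So the family has the form \eqref{eq:first} for the coordinates $(t,y)$.

Now let $-s<v<0$ and $\sigma_1=1$. The positions $v+1,\ldots,v+s-1$ lie in $[-s,s]$. During the second stage the exponent in \eqref{eq:admissible} is therefore
\[
iy'+jt+\sigma_2\,j\,\alpha(y'),
\]
which has the form \eqref{eq:second} for the coordinates $(t,y')$. During the third stage it is
\[
iy'+jt'+\epsilon_i\,\sigma_3\gamma(t'),
\]
where $\epsilon_i=1$ if $v+i\geq0$ and $\epsilon_i=0$ otherwise. This has the form \eqref{eq:first} for the coordinates $(t',y')$. By Proposition \ref{prop:dita} the whole path is admissible.

\smallskip
Next we show that the basic elements span $A$. Let $\xi\in A$ be orthogonal to all of them. Fix $\beta$, and write $\xi$ as a function $\xi^\beta(t,y')$ of the coordinates $(t,y')$. This function is odd. Put $t_0:=\frac{r-1}{2r}\in T$, so that $t_0\neq0$ and $2t_0\equiv-\frac1r$ modulo $1$.

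Let $y_0\in Y\setminus\{0\}$ and $l\in\Z$. Choose $\alpha(\pm y_0)=\pm\frac lr$ and $\gamma(\pm t_0)=\pm1$, with all other values zero. Subtract from the orthogonality relation for $(\beta,\alpha,\gamma)$ the one for $(\beta,0,\gamma)$. Only the slices $y'=\pm y_0$ remain, and they contribute equally since all functions are odd. We find that
\[
\sum_{t\in T}\xi^\beta(t,y_0)\,\gamma\big(t+\tfrac lr\big)=\xi^\beta\big(t_0-\tfrac lr,y_0\big)-\xi^\beta\big(-t_0-\tfrac lr,y_0\big)
\]
does not depend on $l$. Its sum over $0\leq l<r$ is zero, so it vanishes for every $l$. Hence $\xi^\beta(t,y_0)$ does not depend on $t$.

The relations with $\alpha=0$ say that the odd function $t\mapsto\sum_{y'}\xi^\beta(t,y')$ is orthogonal to all odd functions on $T$, so it is zero. In this sum the terms with $y'=y_0$ and $y'=-y_0$ cancel. Therefore $\xi^\beta(t,0)=0$.

We have shown that for every $\beta$ there is an odd function $\eta_\beta$ on $Y$ with $\xi=\eta_\beta(y+\beta(t))$. Compare $\beta=0$ with a function $\beta$ such that $\beta(\pm t_0)=\pm\frac1s$. This gives
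\[
\eta_\beta\big(y+\tfrac1s\big)=\eta_0(y)=\eta_\beta\big(y-\tfrac1s\big)\qquad\text{for all }y\in Y.
\]
Since $s$ is odd, $\eta_\beta$ is constant, and being an odd function it is zero. Thus $\xi=0$.

\smallskip
It follows that every $\Delta\in A$ is a sum of $\dim A$ basic elements. Translate the corresponding paths to intervals at mutual distance at least $s$, and add them using \eqref{eq:add}. The length of the resulting support is bounded independently of $\Delta$.
\end{proof}

\begin{example}
For $m=6$ we have $T=\{\pm\frac14\}$ and $Y=\{0,\pm\frac13\}$. Restriction to $t=\frac14$ identifies $A$ with $\R^3$. Take $\gamma(\pm\frac14)=\pm1$ and $\alpha(\pm\frac13)=\pm\frac12$. The three choices $\beta(\frac14)\in\{0,\pm\frac13\}$ give the basic elements $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$, which form a basis of $A$.
\end{example}

\subsection{The group and the parameter complex}
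Fix a power $q$ of $p$ with $q>8\ell$, and let
\[
\Gamma:=\Z/pr\wr\Z/q=(\Z/pr)^{\Z/q}\rtimes\Z/q,\qquad\Omega:=(\Z/r)^{\Z/q}\times\Z/q .
\]
An element $g=(\mu,u)\in\Gamma$ sends $(\lambda,v)\in\Omega$ to $(\lambda',v+u)$, and a pattern $(\delta,\theta)$ on $\Z/q$ to $(\delta',\theta')$, where
\begin{equation}\label{eq:action}
\lambda'_w:=\lambda_{w-u}+\mu_w,\qquad\delta'_w:=\delta_{w-u},\qquad\theta'_w(j):=\theta_{w-u}(j-\mu_w).
\end{equation}
We call $u$ the \emph{position} of $g$. The action on $\Omega$ is transitive. The action on patterns is linear, translates the support by $u$, and preserves the drift. It also preserves admissibility: the lines \eqref{eq:admissible} of the new pattern at $w$ are those of the old pattern at $w-u$, multiplied by $e(\mu_wt)$.

Let $\rho(g)\in\SO(\HH)$ be multiplication by $e\big(\sum_w\mu_w\,t\big)$. This is a well defined homomorphism because $prt$ takes integer values.

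\begin{proof}[Proof of Theorem \ref{th:frames}]
Let $\mathcal P$ be the $\Gamma$-space of admissible patterns on $\Z/q$ with drift $-qy$. For $P=(\delta,\theta)\in\mathcal P$ we have $\sum_v(y+\delta_v)=0$. So there are unique elements $\phi_v\in A$, $v\in\Z/q$, with
\[
\phi_v-\phi_{v-1}=y+\delta_v\qquad\text{and}\qquad\sum_v\phi_v=0 .
\]
They depend continuously on $P$. For $(\lambda,v)\in\Omega$ define
\[
L\big(P,(\lambda,v)\big):=\R\cdot e\Big(\phi_v+\sum_{w\in\Z/q}\big(\lambda_wt+\theta_w(\lambda_w)\big)\Big).
\]
In the notation of \eqref{eq:action} we have $\phi'_{v+u}=\phi_v$ and $\theta'_w(\lambda'_w)=\theta_{w-u}(\lambda_{w-u})$. This gives (i).

Let $\omega_1,\ldots,\omega_m$ be the elements $(\lambda,i)$ with $0\leq i<s$ and $\lambda_w=0$ for $w\neq0$. Their lines are spanned by the vectors \eqref{eq:admissible} at $v=0$, multiplied by the common factor $e\big(\phi_0+\sum_{w\neq0}\theta_w(0)\big)$. This gives (ii).

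\smallskip
It remains to find a simply connected finite $\Gamma$-complex $K$ with a $\Gamma$-map $K\to\mathcal P$. The vertices of $K$ are the elements of $\Gamma$. A set of vertices spans a simplex when their positions are at mutual distance at least $\ell$ in the cycle $\Z/q$. The group acts by left multiplication.

Since $q>8\ell$, any four vertices have a common neighbor. In particular $K$ is connected. Moreover, an edge path $g_0g_1g_2g_3$ is homotopic relative to its ends to $g_0hg_3$, where $h$ is a common neighbor of the four vertices. Every edge loop can thus be shortened to length at most two, and $K$ is simply connected.

Take the path $P^\sigma$ of Proposition \ref{prop:drift} for $\Delta=-qy$. As $q\geq\ell$, it is also a path of admissible patterns on $\Z/q$. For a point $b\in K$ with barycentric coordinates $b_g$ put
\[
c_g:=\max\{2qb_g-1,0\},\qquad\sigma_g:=\min\{2qb_g,1\}+\frac{c_g}{\sum_hc_h},\qquad P(b):=\sum_{g\in\Gamma}g\cdot P^{\sigma_g}.
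\]
A simplex has at most $q$ vertices, so $\sum_hc_h>0$. Hence $P(b)$ is continuous in $b$, and it is clearly equivariant. Only the vertices with $b_g>0$ contribute to the sum, and the supports of their contributions are at mutual distance at least $s$. By \eqref{eq:add} the pattern $P(b)$ is admissible. Finally, $\max\{\sigma_g-1,0\}=c_g/\sum_hc_h$, so the drift of $P(b)$ is $-qy$.
\end{proof}

\section{A Borsuk--Ulam theorem for stabilizing sequences}\label{sec:BU}

In this section $p$ is a prime, and $\widehat S$ denotes the Bousfield--Kan $p$-completion \cite{BousfieldKan} of a space $S$.

\subsection{Two forms of the Sullivan conjecture}
Call a space $X$ \emph{negligible} if the inclusion of the constant maps $\widehat S\to\Map(X,\widehat S)$ is a weak equivalence for every sphere $S$ of dimension at least two. We use the following known facts.
\begin{enumerate}[\rm (S1)]
\item Negligibility is invariant under mod $p$ homology equivalences, since $\widehat S$ is local for mod $p$ homology \cite{BousfieldKan}.
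\item If the fiber and the base of a fibration are negligible, then so is the total space. This is Zabrodsky's lemma, see \cite[Sec.\,9]{Miller}.
\item A connected infinite loop space with torsion fundamental group is negligible. This extension of Miller's theorem \cite{Miller} is due to McGibbon \cite{McGibbon}. It is stated there for based maps into the profinite completion of a finite nilpotent complex; for a sphere, that completion has $\widehat S$ as a factor.
\item If $\Gamma$ is a finite $p$-group and $S$ is a finite $\Gamma$-complex without fixed points, then there is no $\Gamma$-map $\E\Gamma\to\widehat S$. This is a case of the generalized Sullivan conjecture, proved by Carlsson \cite{Carlsson} and Lannes \cite{Lannes}.
\end{enumerate}

In the next proposition the maps of the sequence are not required to be equivariant.

\begin{proposition}\label{prop:BU}
Let $X_1\to X_2\to\cdots$ be a sequence of connected finite complexes. Suppose that its telescope $X_\infty$ is negligible, and that for each $d$ the map $H_d(X_n;\F_p)\to H_d(X_{n+1};\F_p)$ is bijective for all large $n$. Let $\Gamma$ be a finite $p$-group and $W$ a real representation with $W^\Gamma=0$ and $\dim W\geq3$. Then for all large $n$, and for any action of $\Gamma$ on $X_n$, there is no $\Gamma$-map $X_n\to S(W)$.
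\end{proposition}

\begin{proof}
Put $S:=S(W)$, and let $S_i$ be the $i$-th Postnikov section of the $i$-th stage of the Bousfield--Kan tower of $S$. By functoriality the $S_i$ form a tower of $\Gamma$-spaces under $S$, with homotopy limit $\widehat S$. Each $S_i$ is simply connected, and its homotopy groups are finite $p$-groups which vanish above degree $i$.

We will use twice the following compactness principle. An inverse sequence of non-empty finite sets has a non-empty limit, and every compatible sequence of components in a tower of spaces comes from a point of the homotopy limit.

Choose a model of $\E\Gamma$ with finite skeleta $\E\Gamma^{(i)}$. The space of $\Gamma$-maps $\E\Gamma^{(i)}\to S_i$ has finitely many components. If all these spaces were non-empty, there would be a $\Gamma$-map $\E\Gamma\to\widehat S$, contrary to (S4). So there is an integer $D$ such that
\begin{equation}\label{eq:nomap}
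\text{there is no $\Gamma$-map }\E\Gamma^{(D)}\to S_D .
\end{equation}

Let $M_i:=\Map(X_\infty,S_i)$, and regard $S_i\subseteq M_i$ as the constant maps. The mod $p$ homology of $X_\infty$ is finite in each degree. Hence $M_i$ has finitely many components and finite homotopy groups. In particular, for each $d\geq0$ there are finitely many homotopy classes of maps of pairs $(\mathbb D^d,\partial\mathbb D^d)\to(M_i,S_i)$, where $\mathbb D^d$ is the disk. Call such a map \emph{compressible} if it is homotopic, relative to the boundary, to a map into $S_i$.

We claim that for every $i$ there is $i'>i$ such that every map $(\mathbb D^d,\partial\mathbb D^d)\to(M_{i'},S_{i'})$ with $d\leq D$ becomes compressible in $(M_i,S_i)$. Otherwise, for some $d$, compactness gives a map of $(\mathbb D^d,\partial\mathbb D^d)$ into the homotopy limit $(\Map(X_\infty,\widehat S),\widehat S)$ whose image in $(M_i,S_i)$ is not compressible. This is impossible because $X_\infty$ is negligible.

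Put $i_0:=D$ and $i_{j+1}:=i_j'$ for $0\leq j\leq D$. Let $n$ be so large that $X_n\to X_\infty$ is a mod $p$ homology isomorphism in degrees at most $i_{D+1}+1$. Each $S_i$ is a finite tower of principal fibrations with fibers $K(\Z/p,l)$, $l\leq i$. Therefore the restriction
\[
M_i\longrightarrow M_i^n:=\Map(X_n,S_i)
\]
is a weak equivalence for $i\leq i_{D+1}$. So the maps $(M^n_{i_{j+1}},S_{i_{j+1}})\to(M^n_{i_j},S_{i_j})$ have the same compression property. They are $\Gamma$-maps for the conjugation action.

A $\Gamma$-map $X_n\to S$ would give a fixed point of $M^n_{i_{D+1}}$, and hence a constant $\Gamma$-map $\E\Gamma^{(D)}\to M^n_{i_{D+1}}$. Push this map down the sequence $i_{D+1},\ldots,i_0$. After the first step, deform it equivariantly so that the $0$-skeleton lies in the constant maps. After the second step do the same for the $1$-skeleton, and so on. This is possible since $\Gamma$ permutes the cells freely, so it suffices to compress one cell in each orbit. After $D+1$ steps we obtain a $\Gamma$-map $\E\Gamma^{(D)}\to S_D$, contradicting \eqref{eq:nomap}.
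\end{proof}

\subsection{The configuration spaces}
Let again $p$ be the smallest prime divisor of $m$. Write $\R^{mn}$ as a sum of $n$ blocks $\R^m$, and define a finite subgroup $\Pi_n\subseteq\SO(mn)$ as follows. For even $m$ it consists of the permutations of the blocks. For odd $m$ it consists of the signed permutations of the blocks that have determinant one. In both cases the projection $\Pi_n\to\Sym_n$ is surjective, and its kernel has order prime to $p$. For a finite complex $K$ put
\begin{equation}\label{eq:Xn}
X_n:=\SO(mn)\times_{\Pi_n}K^n,
\end{equation}
where $\Pi_n$ permutes the factors of $K^n$ through $\Sym_n$. Appending an identity block and a base point of $K$ defines maps $X_n\to X_{n+1}$.

\begin{proposition}\label{prop:stable}
If $K$ is simply connected, then the sequence \eqref{eq:Xn} satisfies the hypotheses of Proposition \ref{prop:BU}.
\end{proposition}

\begin{proof}
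The group $\Pi_n$ acts freely on $\SO(mn)$. So, up to homotopy, $X_n$ is a principal $\SO(mn)$-bundle over $B_n:=\E\Pi_n\times_{\Pi_n}K^n$, compatibly in $n$. The fiber of the projection
\[
B_n\longrightarrow B_n':=\E\Sym_n\times_{\Sym_n}K^n
\]
is the classifying space of a finite group of order prime to $p$. Hence this projection is a mod $p$ homology equivalence.

With coefficients in $\F_p$, Nakaoka's description of the homology of wreath powers \cite{Nakaoka61} gives
\[
H_*(B'_n)\cong H_*\big(\Sym_n;H_*(K)^{\otimes n}\big)\cong\bigoplus_{l=0}^nH_*(\Sym_{n-l})\otimes H_*\big(\Sym_l;\widetilde H_*(K)^{\otimes l}\big).
\]
Only the terms with $l\leq d$ contribute in degree $d$. By homological stability for the symmetric groups \cite{Nakaoka60}, the groups $H_d(B_n)\cong H_d(B'_n)$ stabilize. The homology of $\SO(mn)$ stabilizes as well. Since this group is connected, the Serre spectral sequences of the bundles have constant coefficients, and comparing them shows that $H_d(X_n;\F_p)$ stabilizes.

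By the Barratt--Priddy--Quillen--Segal theorem \cite{BP,Segal}, the telescope $B'_\infty$ is homology equivalent to a component of $\Omega^\infty\Sigma^\infty(K_+)$. The fundamental group of this infinite loop space is $\Z/2\oplus H_1(K;\Z)=\Z/2$. So $B_\infty$ is negligible by (S3) and (S1). The stable group $\SO$ is an infinite loop space by Bott periodicity, with fundamental group $\Z/2$, and so it is negligible too. Now (S2) shows that $X_\infty$ is negligible.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

In both proofs we verify the hypotheses of Proposition \ref{prop:test}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\Gamma$, $\Omega$, $\omega_1,\ldots,\omega_m$, $\rho$, $K$ and $L$ from Theorem \ref{th:frames}, and let $X_n$ be the space \eqref{eq:Xn}. The operators $\rho(g)^{\oplus n}\in\SO(mn)$ commute with $\Pi_n$. Hence $\Gamma$ acts on $X_n$ by
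\[
g\cdot[R;b_1,\ldots,b_n]:=\big[R\,\rho(g^{-1})^{\oplus n};\,gb_1,\ldots,gb_n\big].
\]
Define $V\colon X_n\times\Omega\to G_n(\R^{mn})$ by
\[
V\big([R;b_1,\ldots,b_n],\omega\big):=R\big(L(b_1,\omega)\oplus\cdots\oplus L(b_n,\omega)\big).
\]
This is well defined, because a permutation of the blocks permutes the summands and a change of sign preserves each line. Properties (i) and (ii) of Theorem \ref{th:frames} give conditions (i) and (ii) of Proposition \ref{prop:test}.

The representation $W:=W_\Omega^{\oplus k}$ depends only on $m$ and $k$. It has dimension at least three, and $W^\Gamma=0$ by transitivity. By Propositions \ref{prop:BU} and \ref{prop:stable} there is an integer $N(m,k)$ such that no $\Gamma$-map $X_n\to S(W)$ exists for $n\geq N(m,k)$. Therefore $\kappa(m,n)\geq k$ for all these $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:linear}]
The upper bound is Proposition \ref{prop:upper}. For the lower bound let $k:=p^{a-m+1}$. Take $\Gamma=\Omega:=\mu_p^{m-1}$ and $X:=Z^{m-1}$, where $Z$ is the space of Proposition \ref{prop:height}. For $u=(u_2,\ldots,u_m)\in X$ and $\omega\in\Omega$ put
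\[
V(u):=\{(w,u_2w,\ldots,u_mw):w\in\R^n\},\qquad V(u,\omega):=V(\omega^{-1}u).
\]
Condition (i) of Proposition \ref{prop:test} is clear.

Scale the columns of the Butson matrix $(h_{ij})$ so that $h_{1j}=1$ for all $j$, and let $\omega_j:=(h_{2j},\ldots,h_{mj})^{-1}$. The inner product of the vectors of $V(u,\omega_j)$ and $V(u,\omega_{j'})$ determined by $w$ and $w'$ is the real part of
\[
\Big(\sum_{i=1}^mh_{ij}\overline{h_{ij'}}\Big)\langle w,w'\rangle_{\C}.
\]
Here we use that the $u_i$ are unitary for odd $p$, and that the $h_{ij}$ are real for $p=2$. The expression vanishes for $j\neq j'$, which gives condition (ii).

The mod $p$ Euler class $\varepsilon$ of the reduced regular representation $W_\Omega$ is a product of at most $p^{m-1}-1$ non-zero linear forms in the generators $z_2,\ldots,z_m$ of the factors of $\Gamma$. Thus $\varepsilon^k$ is a non-zero polynomial of degree less than $kp^{m-1}=p^a$. By Proposition \ref{prop:height} and the K\"unneth formula, the monomials of degree less than $p^a$ are linearly independent in $H^*(X/\Gamma;\F_p)$. So $\varepsilon^k$ does not belong to the Fadell--Husseini index of $X$, while it does belong to the index of $S(W_\Omega^{\oplus k})$. Consequently there is no $\Gamma$-map $X\to S(W_\Omega^{\oplus k})$, and $\kappa(m,n)\geq k$.
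\end{proof}

\end{document}
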